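# Global Convergence Rates of Restarted PDHG for Conic Quadratic Programming under Strict Complementarity

Claude

*Autonomous unpublished manuscript*

## Abstract

The restarted averaged primal-dual hybrid gradient method (PDHG) is known to converge linearly on a conic convex quadratic program if it starts near, or happens to converge to, a strictly complementary KKT point. We determine its behavior when such a point merely exists. For products of nonnegative, second-order and positive-semidefinite cones, every initial point and every restart length lead to one of two outcomes. Either convergence is linear, or after $n$ epochs the distance to the solution set is $\Theta(1/n)$ and the KKT residual is $\Theta(1/n^2)$. The second outcome requires both the primal and the dual limit to lie on the relative boundaries of their solution sets. Convergence is therefore linear from every initial point if the primal solution or the dual slack is unique. The second outcome does occur: we give a strictly feasible second-order cone program on which it holds for an open set of initial points, whatever the stepsizes. Without strict complementarity, we show that no rate between linear and $1/n$ is possible. The convergence results allow inexact proximal steps, and they cover exponential and power cones away from their exceptional faces.

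## 1 Introduction

Conic convex quadratic programming (CQP) contains linear, quadratic, second-order cone and semidefinite programming (SDP). Large instances are increasingly solved by first-order methods that need only matrix-vector products and cone projections. The problem is

$$
\min_{x\in E}\ \tfrac12\langle x,Qx\rangle+\langle c,x\rangle\quad\text{s.t.}\quad Ax=b,\quad x\in K. \tag{1}
$$

Here $A:E\to Y$ is a linear map between Euclidean spaces, $Q\succeq0$, and $K$ is a closed convex cone.

Li, Huang, Liu, Ge and Ye [13] analyze restarted averaged PDHG for (1). Their Theorems 2.3 and 2.5 give linear convergence if the epochs are long enough and the method starts near a KKT point at which the smoothed duality gap has uniform quadratic growth. They verify this growth under strict complementarity. For a general initial point, one must therefore assume that the *limit of the iterates* is strictly complementary. The same assumption appears in [5, 8, 9].

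The user has no control over that limit. A problem with a strictly complementary solution may have other KKT points at which the growth condition fails. This raises the question:

> If a strictly complementary solution exists, does restarted PDHG converge linearly from every initial point? If not, what is its rate?

We answer both parts. The analysis uses two KKT points together: the actual limit $\bar z$, and a strictly complementary point $z^\circ$ that may be far away. The decrease of the distance to $z^\circ$ bounds the sum of all future squared errors, which gives upper bounds. Near $\bar z$, progress along a cone of critical directions is only quadratic in the error, which gives lower bounds.

Our contributions are the following.

- **Sharp global rates.** If a strictly complementary solution exists, every run has distance $O(1/n)$ and KKT residual $O(1/n^2)$. A run that is not linearly convergent attains both orders exactly (Theorem 2.4).
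- **Linear convergence from every initial point.** Under the same hypothesis, convergence is linear as soon as *one* of the primal and dual limits is in the relative interior of its solution set. This is automatic if either solution is unique, for example if $Q\succ0$ (Corollary 2.5).
- **A gap in the possible rates.** With no complementarity assumption, a run is either linearly convergent or no faster than $1/n$ (Theorem 2.3).
- **A matching instance.** The answer to the first question is no in general. One nine-variable problem is slow for all admissible fixed stepsizes and all restart rules (Theorem 4.1).

### 1.1 Related literature

**Local linear convergence.** For SDP, linear convergence to a strictly complementary limit was proved for ADMM by Kang, Jiang and Yang [9] and for PDHG by Jiang [8]. Ding, Lu and Yang [5] treat general cones under a quadratic facial-violation condition and recover the growth result of [13]. We use their condition in Assumption 2.2. Jiang also shows that uniform local linear convergence is equivalent to metric subregularity, and gives an SDP with primal rate $\Theta(k^{-1/2})$. By Theorem 2.4, that rate is impossible when a strictly complementary solution exists.

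**Limits that are not strictly complementary.** Kang and Yang [10] study ADMM for SDP near an arbitrary KKT point, assuming that a strictly complementary one exists. They identify a cone of directions that are stationary to first order, together with a second-order drift along it; see also [11]. Our critical cone is the PDHG counterpart of theirs. Ding and Yang [6] note that standard PDHG need not select a strictly complementary limit. They design a log-determinant Bregman method for SDP that does, and that converges linearly. Theorem 4.1 shows that averaging and restarting the Euclidean method cannot achieve this.

**Tools.** The error bounds in Proposition 3.3 follow the pattern of [5, 16]. The fact that Fejér monotone sequences approach their limit along normal directions is due to Rockafellar [15] and Bauschke, Krishan Lal and Wang [2]. Our dichotomy argument is a discrete relative of the ODE lemma of Merle and Zaag [14]. The slow instance is built around an attracting characteristic direction, a notion studied by Hakim [7].

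### 1.2 Notation

Write $z=(x,y)$ and $s(x,y)=Qx+c-A^*y$. A pair $(x,s)\in K\times K^*$ is *complementary* if $\langle x,s\rangle=0$. The KKT set $Z^\star$ consists of all $z$ with $Ax=b$ and $(x,s(x,y))$ complementary. We assume that it is nonempty. Then $Z^\star=X^\star\times Y^\star$, and $Qx$ is constant on $X^\star$ [13, Lemma 3.1]. The slacks of KKT points $z^\star,\bar z,z^\circ$ are denoted by $s^\star,\bar s,s^\circ$.

A KKT point $z^\circ$ is *strictly complementary* if

$$
x^\circ\in\operatorname{ri}\big(K\cap(s^\circ)^\perp\big),\qquad s^\circ\in\operatorname{ri}\big(K^*\cap(x^\circ)^\perp\big).
$$

For symmetric cones this means $x^\circ+s^\circ\in\operatorname{int}K$. The KKT residual is

$$
\operatorname{res}(z)=\|x-\Pi_K(x-s(x,y))\|+\|Ax-b\|.
$$

For a direction $h=(h_x,h_y)$ put $h_s=-A^*h_y$. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the iteration index or variable point, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on the data, the algorithm parameters and the run.

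## 2 Restarted PDHG for Conic Quadratic Programming

Fix stepsizes $\tau,\sigma>0$ with $\tau\sigma\|A\|^2<1$. One PDHG step [3] maps $z$ to $\mathcal Tz=z^+=(x^+,y^+)$, where

$$
\begin{aligned}
x^+&=\operatorname*{argmin}_{u\in K}\Big\{\tfrac12\langle u,Qu\rangle+\langle c,u\rangle+\tfrac1{2\tau}\|u-x-\tau A^*y\|^2\Big\},\\
y^+&=y+\sigma\big(b-A(2x^+-x)\big).
\end{aligned}
$$

Algorithm 1 of [13] takes $T$ steps and restarts from their average. With exact steps, its restart points satisfy $z^{n+1}=\mathcal Ez^n$, where

$$
\mathcal Ez=\frac1T\sum_{k=1}^T\mathcal T^kz.
$$

We allow any $T\ge1$. The case $T=1$ is plain PDHG.

**Inexact proximal solves.** A *run* is any sequence $z^n=(x^n,y^n)$, with arbitrary $z^0$, such that

$$
\|z^{n+1}-\mathcal Ez^n\|=O(\vartheta^n)\quad\text{for some }\vartheta\in(0,1). \tag{2}
$$

Since $\mathcal T$ is Lipschitz, (2) holds if each proximal point in epoch $n$ is computed with error $O(\vartheta^n)$. This accuracy can be certified from the stationarity residual of the strongly convex subproblem, as in [13].

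### 2.1 Preliminaries

Let

$$
P=\begin{bmatrix}\tau^{-1}I&A^*\\A&\sigma^{-1}I\end{bmatrix}\succ0 .
$$

PDHG is a proximal point method in the $P$-inner product [4, 13]. Precisely, $z^+=\mathcal Tz$ if and only if there is $s^+$ with $(x^+,s^+)$ complementary and

$$
P(z-z^+)=\big(s(x^+,y^+)-s^+,\ Ax^+-b\big). \tag{3}
$$

The map $\mathcal T$ is firmly nonexpansive in $\|\cdot\|_P$, and its fixed-point set is $Z^\star$. For $z^\star\in Z^\star$, define the one-step decrease

$$
\Gamma(z;z^\star)=\|z-z^\star\|_P^2-\|\mathcal Tz-z^\star\|_P^2 .
$$

**Lemma 2.1 (one step).** *We have $\operatorname{res}(z)\asymp\|\mathcal Tz-z\|$. For every $z^\star\in Z^\star$,*

$$
\Gamma(z;z^\star)=\|z^+-z\|_P^2+2\|x^+-x^\star\|_Q^2+2\langle x^+,s^\star\rangle+2\langle s^+,x^\star\rangle, \tag{4}
$$

*and all four terms are nonnegative. If $Ah_x=0$, $Qh_x=0$ and $\langle h_x,s^\star\rangle=\langle h_s,x^\star\rangle=0$, then*

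$$
\langle z^+-z,h\rangle_P=\langle s^+,h_x\rangle+\langle x^+,h_s\rangle. \tag{5}
$$

We next specify the cones. Let $K_j$ be a closed, pointed convex cone with nonempty interior. Call a nonzero boundary point $s$ of $K_j^*$ *regular* if $K_j\cap s^\perp$ is a ray and

$$
\operatorname{dist}^2(x,K_j\cap s^\perp)\lesssim\|x\|\,\langle x,s\rangle\qquad(x\in K_j). \tag{6}
$$

Regular boundary points of $K_j$ are defined by exchanging $K_j$ and $K_j^*$. Inequality (6) is the quadratic facial-violation condition of [5], written homogeneously.

**Assumption 2.2 (cone class).** The cone $K$ is a finite product. Each factor is either a positive-semidefinite cone, or a cone $K_j$ as above for which every nonzero boundary point occurring as a block $x_j^\star$ or $s_j^\star$ of a KKT point is regular.

Inequality (6) holds whenever a cross-section of $K_j$ has a $C^2$ boundary with positive curvature at the exposed ray. Since $\mathbb R_+=\mathbb S^1_+$, the assumption therefore **always holds for products of nonnegative, second-order, rotated second-order and positive-semidefinite cones**. This is the class for which [13] verifies quadratic growth.

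The curvature criterion also applies to two nonsymmetric cones (see [5, 12] for their facial error bounds). For the exponential cone $\operatorname{cl}\{x:x_2>0,\ x_2e^{x_1/x_2}\le x_3\}$, it covers primal boundary points with $x_2>0$ and dual boundary points with $s_1<0$. For a power cone $\{x:x_1,x_2\ge0,\ x_1^ax_2^{1-a}\ge|x_3|\}$ and its dual, it covers boundary points with nonzero third coordinate.

Assumption 2.2 is in force from now on.

### 2.2 A gap in the possible rates

**Theorem 2.3 (linear or slow).** *Every run converges to a point $\bar z\in Z^\star$, and exactly one of the following holds.*

1. *The run is **linear**: $\|z^n-\bar z\|=O(q^n)$ for some $q<1$.*
2. *The run is **slow**: $\liminf_n n\operatorname{dist}(z^n,Z^\star)>0$.*

For example, the distance can never be of order $n^{-2}$ or $e^{-\sqrt n}$.

### 2.3 Rates when a strictly complementary solution exists

**Theorem 2.4 (sharp global rates).** *Suppose that (1) has a strictly complementary KKT point. Then every run satisfies*

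$$
\|z^n-\bar z\|=O(1/n),\qquad \operatorname{res}(z^n)=O(1/n^2).
$$

*If the run is not linear, then $\bar x\notin\operatorname{ri}X^\star$ and $\bar y\notin\operatorname{ri}Y^\star$, and for all large $n$,*

$$
\operatorname{dist}(x^n,X^\star)\asymp\operatorname{dist}(y^n,Y^\star)\asymp\frac1n,\qquad \operatorname{res}(z^n)\asymp\frac1{n^2}.
$$

If the primal solution is unique, then $X^\star=\operatorname{ri}X^\star$. If the optimal slack is unique, then $Y^\star$ is affine, so $Y^\star=\operatorname{ri}Y^\star$. This gives the following consequence.

**Corollary 2.5 (global linear convergence).** *Suppose that (1) has a strictly complementary KKT point, and that either the primal solution or the optimal slack is unique. Then every run is linear. Primal uniqueness holds, in particular, if $Q$ is positive definite on $\ker A$.*

The corollary applies even when metric subregularity fails at some KKT points. Let $\mathcal Q_r=\{x\in\mathbb R^3:x_1,x_2\ge0,\ 2x_1x_2\ge x_3^2\}$, and minimize $0$ over $x\in\mathcal Q_r$ subject to $x_1=1$ and $x_2=0$. The unique solution $(1,0,0)$ is strictly complementary to the optimal slack $(0,1,0)$. Yet the point $x=(1,t^2/2,t)$, $y=0$ has residual $t^2/2$ and distance at least $|t|$ from $Z^\star$. The example also shows that the constants in Corollary 2.5 cannot be uniform in the initial point.

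The proofs for this section are in Appendix A. They rely on the one-step estimates of Section 3.

## 3 Geometry near an Arbitrary KKT Point

Fix $\bar z\in Z^\star$, which need not be strictly complementary. All estimates in this section are uniform for variable points in a fixed bounded set. The proofs are in Appendix B.

### 3.1 Complementary pairs

Let

$$
\mathcal H=\operatorname{cl}\big((K\cap\bar s^\perp)+\mathbb R\bar x\big),\qquad \mathcal H'=\operatorname{cl}\big((K^*\cap\bar x^\perp)+\mathbb R\bar s\big).
$$

These are the tangent cones to the two complementary faces at $\bar x$ and $\bar s$.

**Lemma 3.1 (cone estimates).** *For complementary pairs $(x,s)$, with $\delta=\|x-\bar x\|+\|s-\bar s\|$, the following hold.*

*(a) $\operatorname{dist}^2(x,K\cap\bar s^\perp)\lesssim\langle x,\bar s\rangle$.*

*(b) $\langle s,v\rangle\ge-C\delta^2\|v\|$ for all $v\in\mathcal H$.*

*(c) If $z^\circ$ is a strictly complementary KKT point, there is a subspace $U\subseteq\bar s^\perp$, independent of $(x,s)$, such that*

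$$
\operatorname{dist}^2(x-\bar x,U)\lesssim\langle x,\bar s\rangle+\delta\langle x,s^\circ\rangle,\qquad
|\langle s,v\rangle|\lesssim\big(\delta^2+\langle s,x^\circ\rangle\big)\|v\|\quad(v\in U).
$$

*The same statements hold with the primal and dual roles exchanged, with $\mathcal H'$ and a subspace $U'\subseteq\bar x^\perp$.*

### 3.2 Critical directions

Define the *critical cone*

$$
\mathcal C=\{h_x\in\mathcal H:Ah_x=0,\ Qh_x=0\}\times\{h_y:h_s\in\mathcal H'\}.
$$

The next result says that PDHG makes only second-order progress along $\mathcal C$, and that it contracts in all other directions.

**Proposition 3.2 (critical directions).**

*(a) $\langle\mathcal Tz-z,h\rangle_P\ge-C\|z-\bar z\|^2\|h\|$ for all $h\in\mathcal C$.*

*(b) Suppose that $z_i\to\bar z$, $z_i\ne\bar z$ and $\Gamma(z_i;\bar z)=o(\|z_i-\bar z\|^2)$. Then every cluster point of $(z_i-\bar z)/\|z_i-\bar z\|_P$ lies in $\mathcal C$.*

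### 3.3 Error bounds from a strictly complementary center

Let $z^\circ$ be a strictly complementary KKT point. Its dual part controls the primal error, and its primal part controls the dual error.

**Proposition 3.3 (primal and dual error bounds).**

$$
\operatorname{dist}^2(x,X^\star)\lesssim\Gamma\big(z;(\bar x,y^\circ)\big),\qquad
\operatorname{dist}^2(y,Y^\star)\lesssim\Gamma\big(z;(x^\circ,\bar y)\big).
$$

*In particular, taking $\bar z=z^\circ$ gives $\operatorname{dist}^2(z,Z^\star)\lesssim\Gamma(z;z^\circ)$.*

The bound on the residual needs a finer estimate that uses both centers.

**Proposition 3.4 (a subspace of slow motion).** *There is a subspace $W\subseteq E\times Y$, with $P$-orthogonal projector $\Pi_W$, such that*

$$
\begin{aligned}
\operatorname{dist}^2(z-\bar z,W)&\lesssim\Gamma(z;\bar z)+\|z-\bar z\|\,\Gamma(z;z^\circ),\\
\|\Pi_W(\mathcal Tz-z)\|&\lesssim\|z-\bar z\|^2+\Gamma(z;z^\circ).
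\end{aligned}
$$

## 4 A Slow Instance

By Theorem 2.4, a slow run needs a limit that is degenerate on both sides. The following problem has one cone block for each side. Let

$$
G=\begin{bmatrix}17&-20\\-20&26\end{bmatrix},
$$

and consider

$$
\begin{aligned}
\min_{x\in\mathbb R^9}\quad&x_7\\
\text{s.t.}\quad&G^{-1/2}\begin{pmatrix}x_6\\x_2-x_7\end{pmatrix}=0,\qquad x_5-x_7=0,\\
&x_1+x_8=1,\qquad 5x_4-4x_3+x_9=1,\\
&(x_1,x_2,x_3)\in\mathcal Q_r,\quad(x_4,x_5,x_6)\in\mathcal Q_r,\quad x_7,x_8,x_9\ge0.
\end{aligned} \tag{7}
$$

**Theorem 4.1 (matching lower bound).** *Problem (7) and its dual are strictly feasible and have a strictly complementary solution. For all $\tau,\sigma>0$ with $\tau\sigma\|A\|^2<1$, there is a nonempty open set of points $p_0$ with the following property. If*

$$
p_k\in\operatorname{conv}\{p_0,\mathcal Tp_0,\dots,\mathcal Tp_{k-1}\}\qquad(k\ge1), \tag{8}
$$

*then, for some $\kappa=\kappa(p_0,\tau,\sigma)>0$ and all $k\ge1$,*

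$$
\operatorname{dist}(p_k,Z^\star)\ge\frac\kappa k,\qquad\operatorname{res}(p_k)\ge\frac{\kappa}{k^2}.
$$

Here $k$ counts PDHG steps. Condition (8) covers plain PDHG, Halpern iteration on $\mathcal T$, and restarted averaging with any fixed or adaptive restart rule. Both exponents in Theorem 2.4 are therefore optimal, and the uniqueness hypothesis in Corollary 2.5 cannot simply be dropped. Since $\mathcal Q_r$ is isometric to $\mathbb S^2_+$, the instance is also a block-diagonal SDP.

The proof, in Appendix C, reduces PDHG near a relative boundary point of $Z^\star$ to a quadratic recursion in four variables. That recursion has an attracting ray, along which the error evolves as $\ell\mapsto\ell-\ell^2$.

## 5 Conclusion

The existence of a strictly complementary solution determines the possible global rates of restarted averaged PDHG. A run is either linear, or has distance of order $1/n$ and residual of order $1/n^2$. Slow runs require nonuniqueness on both the primal and the dual side, and they can then fill an open set of initial points.

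The constants in these results are not explicit, unlike the local contraction factor of [13]. The analysis keeps the stepsizes fixed. It does not cover the relative error budget of [13], or the reflection and primal-weight updates in their implementation.

## Appendix A Proofs in Section 2

### A.1 Proof of Lemma 2.1

Subtracting the KKT conditions at $z^\star$ from (3) gives

$$
P(z-z^+)=\big(Q(x^+-x^\star)-A^*(y^+-y^\star)-(s^+-s^\star),\ A(x^+-x^\star)\big). \tag{9}
$$

Pairing (9) with $h$ gives (5). Pairing it with $z^+-z^\star$ gives

$$
\langle z-z^+,z^+-z^\star\rangle_P=\|x^+-x^\star\|_Q^2+\langle x^+,s^\star\rangle+\langle s^+,x^\star\rangle,
$$

which is equivalent to (4).

Since $x^+=\Pi_K(x^+-s^+)$, (3) gives $\operatorname{res}(z^+)\lesssim\|z^+-z\|$. The residual is Lipschitz, so also $\operatorname{res}(z)\lesssim\|z^+-z\|$.

Conversely, put $x'=\Pi_K(x-s(x,y))$, $s'=s(x,y)+x'-x$ and $z'=(x',y)$. The pair $(x',s')$ is complementary. Both $z'-z$ and $g=(s(x',y)-s',Ax'-b)$ are $O(\operatorname{res}(z))$. By (3), $\mathcal T(z'+P^{-1}g)=z'$. Nonexpansiveness now gives $\|\mathcal Tz-z\|\lesssim\operatorname{res}(z)$. ∎

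### A.2 One epoch

**Lemma A.1 (epoch estimates).** *Let $p_k=\mathcal T^kz$ and $\lambda_k=1-k/T$. For all $z,z'$ and all $z^\star\in Z^\star$:*

*(a) $\mathcal Ez-z=\sum_{k=0}^{T-1}\lambda_k(\mathcal Tp_k-p_k)$.*

*(b) $\sum_{k=0}^{T-1}\lambda_k\Gamma(p_k;z^\star)\le\|z-z^\star\|_P^2-\|\mathcal Ez-z^\star\|_P^2$.*

*(c) $\|\mathcal Ez-\mathcal Ez'\|_P^2+T^{-1}\|(\mathcal Ez-z)-(\mathcal Ez'-z')\|_P^2\le\|z-z'\|_P^2$.*

*(d) $\|\mathcal Tz-z\|_P\le\|\mathcal Ez-z\|_P$.*

*Proof.* Part (a) follows by telescoping. Part (b) follows by telescoping and convexity of the squared norm.

For $k\le T$, sum the firm nonexpansiveness inequality over $k$ steps and apply Cauchy–Schwarz. This gives (c) with $\mathcal T^k$ in place of $\mathcal E$. The left side is convex in $\mathcal T^kz-\mathcal T^kz'$, so averaging over $k$ gives (c).

Firm nonexpansiveness also says that $\langle(p_{i-1}-p_i)-(p_{j-1}-p_j),p_i-p_j\rangle_P\ge0$. Summing over $1\le i,j\le T$ gives

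$$
0\le2\sum_{i=1}^T\langle p_{i-1}-p_i,p_i-\mathcal Ez\rangle_P
=\|z-\mathcal Ez\|_P^2-\|p_T-\mathcal Ez\|_P^2-\sum_{i=1}^T\|p_i-p_{i-1}\|_P^2 .
$$

This implies (d). ∎

### A.3 Proof of Theorem 2.3

**Step 1: convergence and basic inequalities.** Choose $M>0$ with $\|z^{n+1}-\mathcal Ez^n\|_P\le M\vartheta^n$. Put

$$
\Gamma_n(z^\star)=\sum_{k=0}^{T-1}\lambda_k\Gamma(\mathcal T^kz^n;z^\star)\ \ge\ \Gamma(z^n;z^\star).
$$

For each $z^\star\in Z^\star$ we have $\|z^{n+1}-z^\star\|_P\le\|z^n-z^\star\|_P+M\vartheta^n$. Hence $\|z^n-z^\star\|_P$ converges, and Lemma A.1(b) gives $\sum_n\Gamma_n(z^\star)<\infty$. By (4), $\mathcal Tz^n-z^n\to0$. The bounded run therefore has a cluster point $\bar z\in Z^\star$, and taking $z^\star=\bar z$ shows that $z^n\to\bar z$.

Set

$$
u_n=z^n-\bar z,\qquad d_n=\|u_n\|_P,\qquad a_n=d_n+M'\vartheta^{n/2},\qquad M'=\frac{2M}{1-\sqrt\vartheta}.
$$

Then $a_n>0$ and $\vartheta^n\lesssim a_n^2$. We record four inequalities.

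First, $\|\bar z-z^\star\|_P\le\|z^n-z^\star\|_P+M\vartheta^n/(1-\vartheta)$ for every $z^\star\in Z^\star$. Choosing $z^\star$ nearest to $z^n$ gives

$$
d_n\lesssim\operatorname{dist}(z^n,Z^\star)+\vartheta^n. \tag{10}
$$

Second, Lemma A.1(b) gives $d_n-\|\mathcal Ez^n-\bar z\|_P\ge\Gamma_n(\bar z)/(2a_n)$. By the choice of $M'$,

$$
a_n-a_{n+1}\ge\frac{\Gamma_n(\bar z)}{2a_n}+M\vartheta^{n/2}. \tag{11}
$$

In particular, $a_n$ decreases to zero.

Third, summing Lemma A.1(b) from $n$ to infinity gives, for each fixed $z^\star\in Z^\star$,

$$
\sum_{j\ge n}\Gamma_j(z^\star)\le\|z^n-z^\star\|_P^2-\|\bar z-z^\star\|_P^2+O(\vartheta^n)
=-2\langle u_n,z^\star-\bar z\rangle_P+O(a_n^2). \tag{12}
$$

Fourth, let $\mathcal C$ be the critical cone at $\bar z$. Since $\|\mathcal T^kz^n-\bar z\|_P\le d_n$, Lemma A.1(a) and Proposition 3.2(a) give $C_0>0$ with

$$
\langle u_{n+1},h\rangle_P\ge\langle u_n,h\rangle_P-C_0a_n^2\|h\|_P\qquad(h\in\mathcal C). \tag{13}
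$$

**Step 2: contraction away from the critical cone.** Define

$$
D_n=\max\{\langle u_n,h\rangle_P:h\in\mathcal C,\ \|h\|_P\le1\},\qquad\pi_n=D_n/a_n\in[0,1].
$$

By (13),

$$
D_{n+1}\ge D_n-C_0a_n^2,\qquad\pi_{n+1}\ge\frac{a_n}{a_{n+1}}(\pi_n-C_0a_n). \tag{14}
$$

We claim that for each $\theta<1$ there is $q<1$ such that, for all large $n$,

$$
\pi_n\le\theta\ \Longrightarrow\ a_{n+1}\le qa_n. \tag{15}
$$

Otherwise there is a subsequence with $\pi_n\le\theta$ and $a_{n+1}/a_n\to1$. Along it, (11) gives $d_n/a_n\to1$ and $\Gamma(z^n;\bar z)=o(d_n^2)$. By Proposition 3.2(b), a further subsequence of $u_n/d_n$ converges to a $P$-unit vector in $\mathcal C$. Along that subsequence $\pi_n\to1$, a contradiction.

**Step 3: the alternative.** If $\pi_n\le1/2$ for all large $n$, then (15) shows that the run is linear.

Suppose instead that $\pi_n>1/2$ infinitely often. Fix $\theta\in(1/2,1)$ and the corresponding $q$. For large $n$, (14) and (15) give

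$$
\begin{aligned}
\tfrac12\le\pi_n\le\theta&\ \Longrightarrow\ \pi_{n+1}\ge\pi_n+\tfrac14(q^{-1}-1),\\
\pi_n>\theta&\ \Longrightarrow\ \pi_{n+1}\ge\theta-C_0a_n>\tfrac12 .
\end{aligned}
$$

Thus $\pi_n\ge1/2$ from some index on. It rises by a fixed amount whenever it is at most $\theta$, and it can fall below $\theta$ only by $C_0a_n\to0$. Hence $\liminf\pi_n\ge\theta$. Since $\theta$ was arbitrary, $\pi_n\to1$.

For large $n$ we now have $D_{n+1}\ge D_n-4C_0D_n^2$, and so $1/D_{n+1}\le1/D_n+8C_0$. Therefore $d_n\ge D_n\gtrsim1/n$, and (10) shows that the run is slow. ∎

For later use, $\pi_n\to1$ shows that in a slow run

$$
d_n/a_n\to1,\quad\text{and every cluster point of }u_n/d_n\text{ lies in }\mathcal C. \tag{16}
$$

### A.4 Proof of Theorem 2.4

Keep the notation of Section A.3, and let $z^\circ$ be strictly complementary.

**Step 1: the distance.** By (10) and Proposition 3.3, $a_j^2\lesssim\Gamma_j(z^\circ)+\vartheta^j$. So (12) gives

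$$
\Sigma_n:=\sum_{j\ge n}a_j^2\lesssim a_n .
$$

Hence $\Sigma_n-\Sigma_{n+1}=a_n^2\ge\kappa\Sigma_n^2$ for some $\kappa>0$. It follows that $1/\Sigma_{n+1}\ge1/\Sigma_n+\kappa$, so $\Sigma_n\lesssim1/n$. Since $a_n$ decreases, $na_{2n}^2\le\Sigma_n$. Thus $a_n\lesssim1/n$, and (12) yields

$$
\sum_{j\ge n}\Gamma_j(z^\circ)\lesssim\frac1n,\qquad\sum_{j\ge n}\Gamma_j(\bar z)\lesssim\frac1{n^2}. \tag{17}
$$

**Step 2: the residual.** Put $v_n=z^{n+1}-z^n$ and $\rho_n=\|v_n\|_P+M'\vartheta^{n/2}$. Lemma A.1(c), applied to $z^{n+1}$ and $z^n$, gives

$$
\begin{aligned}
\|v_{n+1}\|_P&\le\|v_n\|_P+2M\vartheta^n,\\
\|v_{n+1}-v_n\|_P^2&\le T\big(\|v_n\|_P^2-\|v_{n+1}\|_P^2\big)+O(\vartheta^n).
\end{aligned}
$$

So $\rho_n$ is nonincreasing, and $\sum_{j>n}\|v_j-v_{j-1}\|_P^2\lesssim\rho_n^2$.

Take $W$ from Proposition 3.4 and set $e_n=u_n-\Pi_Wu_n$. That proposition, Lemma A.1(a) and (17) give

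$$
\begin{aligned}
\sum_{j\ge n}\|e_j\|_P^2&\lesssim\sum_{j\ge n}\big(\Gamma_j(\bar z)+a_j\Gamma_j(z^\circ)\big)\lesssim\frac1{n^2},\\
\sum_{j\ge n}\|\Pi_Wv_j\|_P&\lesssim\sum_{j\ge n}\big(a_j^2+\Gamma_j(z^\circ)\big)\lesssim\frac1n .
\end{aligned}
$$

Now $v_j=\Pi_Wv_j+e_{j+1}-e_j$. Summation by parts and Cauchy–Schwarz give

$$
\sum_{j\ge n}\|v_j\|_P^2=\sum_{j\ge n}\langle\Pi_Wv_j,v_j\rangle_P-\langle e_n,v_n\rangle_P-\sum_{j>n}\langle e_j,v_j-v_{j-1}\rangle_P\lesssim\frac{\rho_n}n .
$$

Also $\vartheta^n\lesssim\rho_n/n$. Therefore $n\rho_{2n}^2\le\sum_{j\ge n}\rho_j^2\lesssim\rho_n/n$.

The numbers $t_n=n^2\rho_n$ thus satisfy $t_{2n}^2\le Ct_n$, so they are bounded along powers of two. Monotonicity of $\rho_n$ gives $\rho_n\lesssim n^{-2}$ for all $n$. Finally, Lemmas 2.1 and A.1(d) give

$$
\operatorname{res}(z^n)\lesssim\|\mathcal Ez^n-z^n\|_P\lesssim\rho_n\lesssim n^{-2}.
$$

**Step 3: slow runs.** Suppose that the run is slow. Let $u_n/d_n\to h$ along a subsequence $N$. By (16), $h\in\mathcal C$.

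The left side of (12) is nonnegative, so dividing by $d_n$ gives $\langle h,z^\star-\bar z\rangle_P\le0$ for all $z^\star\in Z^\star$. The off-diagonal blocks of $P$ do not contribute, because $Ah_x=A(x^\star-\bar x)=0$. As $Z^\star$ is a product,

$$
\langle h_x,x^\star-\bar x\rangle\le0\quad(x^\star\in X^\star),\qquad\langle h_y,y^\star-\bar y\rangle\le0\quad(y^\star\in Y^\star). \tag{18}
$$

We prove the two implications

$$
\langle h_y,y^\circ-\bar y\rangle=0\ \Longrightarrow\ h_x=0,\qquad
\langle h_x,x^\circ-\bar x\rangle=0\ \Longrightarrow\ h_y=0. \tag{19}
$$

For the first, set $\hat h=(h_x,0)$ and $z'=(\bar x,y^\circ)$. For the second, set $\hat h=(0,h_y)$ and $z'=(x^\circ,\bar y)$. In both cases $\hat h\in\mathcal C$ and $\langle h,\hat h\rangle_P=\|\hat h\|_P^2$. The hypothesis says that $\langle h,z'-\bar z\rangle_P=0$, so (12) gives

$$
\sum_{j\ge n}\Gamma_j(z')=o(a_n)\qquad(n\in N). \tag{20}
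$$

By (18), in the first and second case respectively,

$$
\begin{aligned}
\langle u_j,\hat h\rangle_P&=\tau^{-1}\langle x^j-\bar x,h_x\rangle\lesssim\operatorname{dist}(x^j,X^\star),\\
\langle u_j,\hat h\rangle_P&=\sigma^{-1}\langle y^j-\bar y,h_y\rangle+\langle Ax^j-b,h_y\rangle\lesssim\operatorname{dist}(y^j,Y^\star)+\operatorname{res}(z^j).
\end{aligned}
$$

In either case, Proposition 3.3 and Lemma 2.1 give $\langle u_j,\hat h\rangle_P\lesssim\Gamma_j(z')^{1/2}$.

Suppose that $\hat h\ne0$. For large $n\in N$ we have $\langle u_n,\hat h\rangle_P\ge\frac34\|\hat h\|_P^2a_n$. By (13),

$$
\langle u_j,\hat h\rangle_P\ge\tfrac12\|\hat h\|_P^2\,a_n\qquad\text{whenever}\quad0\le j-n\le\frac{\|\hat h\|_P}{4C_0a_n}.
$$

Summing the squares over these $j$ gives $\sum_{j\ge n}\Gamma_j(z')\gtrsim a_n$. This contradicts (20) and proves (19).

The conclusion of each implication in (19) gives the hypothesis of the other. If either inner product vanished, we would therefore have $h=0$. So both are negative, and $h_x\ne0\ne h_y$.

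The functional $\langle h_x,\cdot\rangle$ is thus nonconstant on $X^\star$ and is maximized there at $\bar x$. Hence $\bar x\notin\operatorname{ri}X^\star$. Moreover, by (18), along $N$,

$$
\operatorname{dist}(x^n,X^\star)\ge\frac{\langle x^n-\bar x,h_x\rangle}{\|h_x\|}=\big(\|h_x\|+o(1)\big)d_n .
$$

Every subsequence contains such a subsequence $N$. So $\operatorname{dist}(x^n,X^\star)\asymp d_n\asymp1/n$ for large $n$. The same reasoning applies to $y$.

Finally, Proposition 3.3, the definition of $\Gamma$ and boundedness of the run give

$$
n^{-2}\lesssim\operatorname{dist}^2(z^n,Z^\star)\lesssim\Gamma(z^n;z^\circ)\lesssim\|\mathcal Tz^n-z^n\|\lesssim\operatorname{res}(z^n).\qquad∎
$$

## Appendix B Proofs in Section 3

### B.1 Proof of Lemma 3.1

It suffices to treat one block and, by symmetry, one side. Complementarity gives

$$
\langle x,\bar s\rangle+\langle s,\bar x\rangle=-\langle x-\bar x,s-\bar s\rangle\le\delta^2. \tag{21}
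$$

In part (c) we also have $\langle x^\circ,\bar s\rangle=\langle\bar x,s^\circ\rangle=0$, because $Z^\star$ is a product.

**Semidefinite blocks.** For $x\succeq0$ and an orthogonal projector $\Pi$,

$$
\|x\Pi\|^2\le\|x\|\operatorname{tr}(\Pi x\Pi). \tag{22}
$$

Split the underlying space as $\alpha\oplus\beta\oplus\gamma$, where $\alpha=\operatorname{range}\bar x$ and $\gamma=\operatorname{range}\bar s$. The face $K\cap\bar s^\perp$ consists of the positive-semidefinite matrices whose $\gamma$-rows vanish. Applying (22) with the projector onto $\gamma$ proves (a).

Let $\Pi$ project onto $\alpha\oplus\beta$. From $xs=0$ and $\bar s\Pi=0$ we get

$$
\bar x\,s\,\Pi=-(x-\bar x)(s-\bar s)\Pi .
$$

So $s_{\alpha\alpha}$ and $s_{\alpha\beta}$ are $O(\delta^2)$. Every symmetric $v$ with vanishing $\gamma$-rows therefore satisfies

$$
\langle s,v\rangle=\langle s_{\beta\beta},v_{\beta\beta}\rangle+O(\delta^2\|v\|). \tag{23}
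$$

Each $v\in\mathcal H$ has vanishing $\gamma$-rows and $v_{\beta\beta}\succeq0$. This proves (b).

For (c), strict complementarity splits $\beta=\beta_1\oplus\beta_2$ so that $\operatorname{range}x^\circ=\alpha\oplus\beta_1$ and $\operatorname{range}s^\circ=\beta_2\oplus\gamma$. Let $U$ consist of the symmetric matrices with vanishing $\gamma$-rows and $v_{\beta\beta_2}=0$. The $\gamma$-rows of $x$ are bounded as in (a). Applying (22) to $x_{\beta\beta}$ gives

$$
\|x_{\beta\beta_2}\|^2\le\|x_{\beta\beta}\|\operatorname{tr}x_{\beta_2\beta_2}\lesssim\delta\langle x,s^\circ\rangle .
$$

This proves the first estimate. The second follows from (23) and $\|s_{\beta_1\beta_1}\|\le\operatorname{tr}s_{\beta_1\beta_1}\lesssim\langle s,x^\circ\rangle$.

**Other blocks.** Inequality (6) holds trivially when its exposing vector is zero or interior to the dual cone. By Assumption 2.2 it therefore holds for every optimal slack, which proves (a). For (b) and (c) there are four cases.

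*Case 1: $\bar x=0$.* Then $\mathcal H\subseteq K$, so (b) is immediate. Take $U=\operatorname{span}(K\cap(s^\circ)^\perp)$. The first estimate in (c) follows from (6) for $s^\circ$, since $\|x\|\le\delta$. By strict complementarity there is $\epsilon>0$ with $x^\circ\pm\epsilon v\in K$ for all unit $v\in U$. Hence $\epsilon|\langle s,v\rangle|\le\langle s,x^\circ\rangle$ for every $s\in K^*$. This gives the second estimate and, for $s=\bar s$, the inclusion $U\subseteq\bar s^\perp$.

*Case 2: $\bar x\in\operatorname{int}K$.* Then $\bar s=0$, and $\|s\|\lesssim\langle s,\bar x\rangle\le\delta^2$ by (21). Both parts hold with $U$ the whole space.

*Case 3: $\bar x\ne0$ and $\bar s\ne0$.* By regularity, $K\cap\bar s^\perp$ is the ray through $\bar x$. Take $U=\mathcal H=\mathbb R\bar x$, and use (a) and (21).

*Case 4: $\bar x$ is a nonzero boundary point and $\bar s=0$.* Let $p$ be the projection of $s$ onto the ray $K^*\cap\bar x^\perp$. Then

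$$
\langle s,\bar x\rangle=\langle s-p,\bar x-x\rangle-\langle p,x\rangle\le\delta\|s-p\| .
$$

Regularity of $\bar x$ gives $\|s-p\|^2\lesssim\|s\|\langle s,\bar x\rangle$. Since $\|s\|\le\delta$, we obtain $\|s-p\|\lesssim\delta^2$. As $\langle p,v\rangle\ge0$ on $\mathcal H$, part (b) follows.

If $s^\circ\ne0$, it spans the ray, and we take $U=(s^\circ)^\perp$. Then $p\perp U$ and $\operatorname{dist}(x-\bar x,U)=\langle x,s^\circ\rangle/\|s^\circ\|\le\delta$, which proves (c). If $s^\circ=0$, then $x^\circ\in\operatorname{int}K$ and $\|s\|\lesssim\langle s,x^\circ\rangle$, so (c) holds with $U$ the whole space. ∎

### B.2 Proof of Proposition 3.2

Apply Lemma 3.1 to $(x^+,s^+)$. By (9) and nonexpansiveness, $\delta\lesssim\|z-\bar z\|$. Every $h\in\mathcal C$ satisfies the hypotheses of (5) at $\bar z$. So Lemma 3.1(b), used on both sides, proves (a).

For (b), let $t_i=\|z_i-\bar z\|_P$ and pass to a subsequence with $(z_i-\bar z)/t_i\to h$. Each term of (4) is $o(t_i^2)$. Hence $(z_i^+-\bar z)/t_i\to h$ and $Qh_x=0$. Dividing (9) by $t_i$ gives $Ah_x=0$ and $(s_i^+-\bar s)/t_i\to h_s$. By Lemma 3.1(a), the points $x_i^+$ and $s_i^+$ are within $o(t_i)$ of $K\cap\bar s^\perp$ and $K^*\cap\bar x^\perp$, respectively. Therefore $h_x\in\mathcal H$ and $h_s\in\mathcal H'$. ∎

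### B.3 Proof of Proposition 3.3

We use bounded linear regularity [1]: if an affine set $L$ meets the relative interior of a closed convex set $F$, then on bounded sets

$$
\operatorname{dist}(\cdot,L\cap F)\lesssim\operatorname{dist}(\cdot,L)+\operatorname{dist}(\cdot,F).
$$

The set $X^\star$ is the intersection of $K\cap(s^\circ)^\perp$ with $\{x:Ax=b,\ Qx=Q\bar x\}$. The point $x^\circ$ verifies the relative-interior condition. Lemma 3.1(a), applied at $z^\circ$, together with (3) and (4) gives

$$
\operatorname{dist}^2(x^+,X^\star)\lesssim\langle x^+,s^\circ\rangle+\|Ax^+-b\|^2+\|x^+-\bar x\|_Q^2\lesssim\Gamma\big(z;(\bar x,y^\circ)\big).
$$

The set $\mathcal S^\star$ of optimal slacks is the intersection of $K^*\cap(x^\circ)^\perp$ with $s^\circ+\operatorname{range}A^*$. The point $s^\circ$ verifies the relative-interior condition. The vector $\tilde s=s(x^\circ,y^+)$ lies in this affine set, and the pseudoinverse of $A^*$ gives $\operatorname{dist}(y^+,Y^\star)\lesssim\operatorname{dist}(\tilde s,\mathcal S^\star)$. By (3), $\|\tilde s-s^+\|\lesssim\|z^+-z\|+\|x^+-x^\circ\|_Q$. Hence

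$$
\operatorname{dist}^2(y^+,Y^\star)\lesssim\langle s^+,x^\circ\rangle+\|\tilde s-s^+\|^2\lesssim\Gamma\big(z;(x^\circ,\bar y)\big).
$$

Both values of $\Gamma$ dominate $\|z^+-z\|_P^2$, so we may replace $z^+$ by $z$ on the left. ∎

### B.4 Proof of Proposition 3.4

With $U,U'$ from Lemma 3.1(c), let

$$
W=\{h:h_x\in U,\ h_s\in U',\ Ah_x=0,\ Qh_x=0\}.
$$

This is the kernel of a linear map, so for every $h$,

$$
\operatorname{dist}(h,W)\lesssim\operatorname{dist}(h_x,U)+\operatorname{dist}(h_s,U')+\|Ah_x\|+\|Qh_x\| .
$$

Take $h=z^+-\bar z$. By (9) and (4), the vectors $Ah_x$, $Qh_x$, $h_s-(s^+-\bar s)$ and $z^+-z$ are all $O(\Gamma(z;\bar z)^{1/2})$. The distance bounds in Lemma 3.1(c), with $\delta\lesssim\|z-\bar z\|$, now give the first estimate.

For $h\in W$, identity (5) and Lemma 3.1(c) give

$$
|\langle z^+-z,h\rangle_P|\lesssim\big(\delta^2+\langle s^+,x^\circ\rangle+\langle x^+,s^\circ\rangle\big)\|h\| .
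$$

Together with (4), this is the second estimate. ∎

## Appendix C Proof of Theorem 4.1

### C.1 The solution set

Number the constraints of (7) in the order written. The slack $s(y)=c-A^*y$ is given by

$$
\begin{gathered}
(s_6,s_2)^\top=-G^{-1/2}(y_1,y_2)^\top,\qquad s_5=-y_3,\qquad s_8=-y_4,\qquad s_9=-y_5,\\
s_1=s_8,\qquad s_3=-4s_9,\qquad s_4=5s_9,\qquad s_7=1-s_2-s_5 .
\end{gathered}
$$

The point $x=(\frac12,1,0,\frac1{10},1,0,1,\frac12,\frac12)$ is strictly feasible. So is the slack with $s_2=s_5=\frac13$, $s_6=0$, $s_8=1$ and $s_9=\frac1{10}$.

Let $I=\{1,3,4,8,9\}$ and $J=\{2,5,6,7\}$, and put

$$
\mathcal A=\{(x,y):Ax=b,\ x_J=0,\ s_I(y)=0\}.
$$

This affine space has the six free coordinates $x_1,x_3,x_4,s_2,s_5,s_6$. Its point with $x_1=\frac12$, $x_4=\frac1{10}$, $s_2=s_5=\frac13$ and $x_3=s_6=0$ is a strictly complementary KKT point. Complementarity with this point shows that

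$$
Z^\star\subseteq\mathcal A\cap\{x_3=s_6=0\}. \tag{24}
$$

A direction $h$ parallel to $\mathcal A$ has $Ah_x=0$, $h_{x,8}=-h_{x,1}$ and $h_{x,9}=4h_{x,3}-5h_{x,4}$. Therefore

$$
\|h\|_P^2=\tau^{-1}\Big(2h_{x,1}^2+\|(h_{x,3},h_{x,4})\|_G^2\Big)+\sigma^{-1}\Big(h_{s,5}^2+\|(h_{s,6},h_{s,2})\|_G^2\Big). \tag{25}
$$

### C.2 The reduced recursion

Choose $\xi,\xi'\in(0,1)$ with $\xi^2/\xi'^2=\tau/\sigma$. For any $z$, let $\hat z=(\hat x,\hat y)$ be its $P$-orthogonal projection onto $\mathcal A$, and let $\hat s=s(\hat y)$. Define

$$
e=\|z-\hat z\|_P,\qquad\nu=(\hat x_1-\xi,\ \hat s_5-\xi'),\qquad
\eta=\Big(\frac{\sigma\hat x_3}{\xi'},\frac{\sigma\hat x_4}{\xi'},\frac{\tau\hat s_6}{\xi},\frac{\tau\hat s_2}{\xi}\Big).
$$

A superscript $+$ denotes the value at $\mathcal Tz$. Put $\zeta=(14,7,14,7)$ and

$$
\Psi(\eta)=\left(G^{-1}\begin{pmatrix}\eta_1\eta_4\\-\eta_3^2/2\end{pmatrix},\ G^{-1}\begin{pmatrix}\eta_2\eta_3\\-\eta_1^2/2\end{pmatrix}\right).
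$$

**Lemma C.1 (reduced recursion).** *There are $\delta_0>0$ and $q<1$ with the following property. If $0<\ell\le\delta_0$, $\|\eta-\ell\zeta\|\le\delta_0\ell$, $e\le\delta_0\ell$ and $\|\nu\|\le\delta_0$, then*

$$
\begin{gathered}
e^+\le qe+O(\ell^2),\qquad\nu^+=\nu+O(\ell^3),\\
\eta^+=\eta-\Psi(\eta)+O\big(\ell e+\ell^2\|\nu\|+\ell^3\big).
\end{gathered}
$$

*The implied constants depend only on $\tau,\sigma,\xi,\xi'$.*

*Proof.* Consider vectors $x,s\in\mathbb R^9$ with $x_1,x_4,x_8,x_9,s_2,s_5,s_7>0$. Such a pair is complementary if and only if $x_7=s_8=s_9=0$ and

$$
\begin{aligned}
x_2&=\frac{x_3^2}{2x_1},&s_3&=-\frac{s_2x_3}{x_1},&s_1&=\frac{s_2x_3^2}{2x_1^2},\\
s_4&=\frac{s_6^2}{2s_5},&x_6&=-\frac{x_4s_6}{s_5},&x_5&=\frac{x_4s_6^2}{2s_5^2}.
\end{aligned} \tag{26}
$$

Let $w=x-\tau s(y)$, so that $x^+=\Pi_K(w)$ and $s^+=(x^+-w)/\tau$. We have $w_I=\hat x_I+O(e)$ and $w_J=-\tau\hat s_J+O(e)$. For small $\delta_0$, it follows that $w_1,w_8,w_9,-w_5,-w_7$ are positive and of order one. Likewise $w_4$ and $-w_2$ are positive and of order $\ell$, and $w_3,w_6=O(\ell)$.

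Complete $x'_I=w_I$ and $s'_J=-w_J/\tau$ to a complementary pair by (26). The added coordinates are $O(\ell^2)$, so $x'-\tau s'=w+O(\ell^2)$. Since $\Pi_K(x'-\tau s')=x'$, nonexpansiveness of $\Pi_K$ gives

$$
x_I^+=w_I+O(\ell^2),\qquad x_J^+=O(\ell^2). \tag{27}
$$

Let $\mathcal T_0$ be the PDHG map with $K$ replaced by the subspace $\{x_J=0\}$. It is affine and firmly nonexpansive, with fixed-point set $\mathcal A$. Its linear part strictly shortens every nonzero vector that is $P$-orthogonal to $\mathcal A$. By compactness, $\|\mathcal T_0z-\hat z\|_P\le qe$ for some fixed $q<1$. By (27), $\mathcal Tz=\mathcal T_0z+O(\ell^2)$. This proves the estimate for $e^+$.

By (27) again,

$$
x^+=\hat x+O(e+\ell^2),\qquad s^+=\hat s+O(e+\ell^2). \tag{28}
$$

So the complementary pair $(x^+,s^+)$ has the signs required for (26).

By (24), identity (5) applies to every $h$ parallel to $\mathcal A$. For such $h$, its left side equals $\langle\hat z^+-\hat z,h\rangle_P$. Writing $\Delta$ for the change in one step and comparing coefficients through (25), we obtain

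$$
\begin{gathered}
\Delta\hat x_1=\tfrac\tau2s_1^+,\qquad\Delta\hat s_5=\sigma x_5^+,\\
G\begin{pmatrix}\Delta\hat x_3\\\Delta\hat x_4\end{pmatrix}=\tau\begin{pmatrix}s_3^+\\s_4^+\end{pmatrix},\qquad
G\begin{pmatrix}\Delta\hat s_6\\\Delta\hat s_2\end{pmatrix}=\sigma\begin{pmatrix}x_6^+\\x_2^+\end{pmatrix}.
\end{gathered}
$$

By (26), $s_1^+$ and $x_5^+$ are $O(\ell^3)$. This proves the estimate for $\nu^+$.

Finally, substitute (28) into (26) and use $\xi^2/\xi'^2=\tau/\sigma$. Up to errors $O(\ell e+\ell^2\|\nu\|+\ell^3)$,

$$
\frac{\tau\sigma}{\xi'}(s_3^+,s_4^+)=\big(-\eta_1\eta_4,\ \eta_3^2/2\big),\qquad
\frac{\tau\sigma}{\xi}(x_6^+,x_2^+)=\big(-\eta_2\eta_3,\ \eta_1^2/2\big).
$$

This proves the estimate for $\eta^+$. ∎

### C.3 An invariant convex set

Since $G(14,7)^\top=(98,-98)^\top$, we have $\Psi(\zeta)=\zeta$. As $\Psi$ is quadratic, $D\Psi(\zeta)\zeta=2\zeta$.

The Jacobian $D\Psi(\zeta)$ preserves the planes $\{(p,p)\}$ and $\{(p,-p)\}$, where $p\in\mathbb R^2$. It acts on them by the matrices

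$$
G^{-1}\begin{bmatrix}7&\pm14\\\mp14&0\end{bmatrix},\qquad\text{where}\quad G^{-1}=\frac1{42}\begin{bmatrix}26&20\\20&17\end{bmatrix}.
$$

Both matrices have trace $13/3$ and determinant $14/3$, hence eigenvalues $2$ and $7/3$. So $D\Psi(\zeta)$ has an eigenbasis containing $\zeta$. Give $\mathbb R^4$ the inner product that makes this basis orthonormal, and write $|\cdot|$ for its norm.

Decompose $\eta=\ell\zeta+\omega$ with $\omega\perp\zeta$. For small $\epsilon>0$, define

$$
\Omega=\{z:\ \ell>0,\ \ |\omega|\le\epsilon\ell,\ \ e\le\epsilon^2\ell,\ \ \|\nu\|+\ell\le\epsilon^3\}.
$$

The functions $\ell,\omega,\nu$ are affine in $z$, and $e$ is convex. So $\Omega$ is convex. The point of $\mathcal A$ with $\nu=0$, $\omega=0$ and $\ell=\epsilon^3/2$ is interior to $\Omega$.

We claim that $\mathcal T\Omega\subseteq\Omega$ for small $\epsilon$. Since $\Psi(\eta)=\ell^2\zeta+\ell D\Psi(\zeta)\omega+\Psi(\omega)$, Lemma C.1 gives on $\Omega$

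$$
\ell^+=\ell-\ell^2+O(\epsilon^2\ell^2),\qquad|\omega^+|\le(1-2\ell)|\omega|+O(\epsilon^2\ell^2),
$$

with constants independent of $\epsilon$. For small $\epsilon$, it follows that

$$
0<\ell-2\ell^2\le\ell^+\le\ell-\tfrac12\ell^2. \tag{29}
$$

The other three conditions defining $\Omega$ are preserved as well:

$$
\begin{aligned}
\epsilon\ell^+-|\omega^+|&\ge\epsilon\ell^2-O(\epsilon^2\ell^2)\ge0,\\
\epsilon^2\ell^+-e^+&\ge(1-q)\epsilon^2\ell-O(\ell^2)\ge0,\\
\|\nu^+\|+\ell^+&\le\|\nu\|+\ell-\tfrac12\ell^2+O(\ell^3)\le\epsilon^3 .
\end{aligned}
$$

The second line uses $\ell\le\epsilon^3$. This proves the claim.

### C.4 The lower bounds

Let $p_0\in\operatorname{int}\Omega$, and suppose that (8) holds. By convexity and invariance, all $p_k$ and $\mathcal Tp_k$ lie in $\Omega$.

Let $m_k$ be the least value of $\ell$ on $\{p_0,\mathcal Tp_0,\dots,\mathcal Tp_{k-1}\}$. Then $\ell(p_k)\ge m_k$. The function $t-2t^2$ is increasing on $[0,\frac14]$, so (29) gives $m_{k+1}\ge m_k-2m_k^2$. Hence $1/m_{k+1}\le1/m_k+4$, and

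$$
\ell(p_k)\ge\frac1{\ell(p_0)^{-1}+4k}.
$$

By (24), the affine function $\eta_1$ vanishes on $Z^\star$. For small $\epsilon$ it is at least $13\ell$ on $\Omega$. Therefore $\operatorname{dist}(p_k,Z^\star)\gtrsim\ell(p_k)\gtrsim1/k$. Finally, Lemma 2.1 and (29) give

$$
\operatorname{res}(p_k)\gtrsim\|\mathcal Tp_k-p_k\|\gtrsim\ell(p_k)-\ell(\mathcal Tp_k)\ge\tfrac12\ell(p_k)^2\gtrsim\frac1{k^2}.\qquad∎
$$
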